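\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Pf}{P_{\rm fail}}

\begin{document}

\title{Maximum thresholds in decohered quantum memory with noisy syndrome measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some stabilizer codes tolerate one type of Pauli error at any rate below $1/2$, provided that their syndromes are read perfectly. Hauser \emph{et al.} developed a dual statistical mechanics model for memories with noisy measurements and asked whether any code keeps this maximum threshold. We show that one does. We construct a family of planar codes with bounded-weight checks that, at a fixed readout error rate, tolerates every bit-flip rate below $1/2$ together with a nonzero phase-flip rate. Conversely, a geometrically local code loses the maximum threshold at every positive readout error rate unless its checks are locally redundant with respect to the dominant noise, and in one dimension it always loses it. Both results hold for the von Neumann coherent information and for every integer R\'enyi index, and neither uses a replica limit. We also show that the two-dimensional repetition code keeps its maximum threshold at small readout error rates, contrary to an earlier claim.
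\end{abstract}

\maketitle

\section{Introduction}

Repeated stabilizer measurements can preserve a quantum memory even when their outcomes are unreliable~\cite{dennis}. The amount of noise that a memory tolerates can be defined without choosing a decoder, through the coherent information of its mixed state~\cite{fan}. Hauser \emph{et al.}~\cite{hauser} carried this approach over to general stabilizer codes with readout errors. They expressed the R\'enyi-$n$ coherent information through a dual model with $n-1$ flavors of Ising spins, and used the model to study the decoding transitions of surface, repetition, and XZZX codes.

A principal use of the dual model is to recognize codes with a \emph{maximum threshold}, which tolerate one type of Pauli error at every rate below $1/2$. With perfect syndromes, many such codes are known~\cite{tuckett,xzzx,dua,huang}, and Das \emph{et al.} give a common proof for a broad class~\cite{das}. With readout errors, biased-noise thresholds have been computed numerically~\cite{tuckettft,xzzx}, and bias tailoring has been combined with single-shot error correction~\cite{bombin,wu}. To our knowledge, however, no quantum code of growing distance has been shown to keep the threshold $1/2$. Reference~\cite{hauser} argued from its replica models that each of its examples loses this threshold, and left the design of a code that keeps it as its first open problem.

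In this work, we solve this problem, and we replace the analysis of examples by a theorem for all geometrically local codes without local redundancy. The dual model is defined for integer $n\ge2$, whereas recoverability is decided at $n=1$. Our theorems cover both.

\subsection{Overview}

Let $p$, $\delta$, and $q$ be the rates of bit flips, phase flips, and readout errors, and let $p_c^{(n)}(q,\delta)$ be the bit-flip threshold of the R\'enyi-$n$ coherent information.

Our main result is Theorem~\ref{thm:main}. For any $q<1/2$, it gives a single family of planar codes with
\begin{equation}
\lim_{\delta\to0^+}p_c^{(n)}(q,\delta)=\tfrac12\qquad(n=1,2,\dots,\infty).
\end{equation}
The limit $\delta\to0^+$ is taken after the thermodynamic limit, so the threshold is stable at finite bias. The limit cannot be omitted, because no stabilizer code has threshold $1/2$ at fixed $\delta>0$ (Proposition~\ref{prop:bias}). The codes are obtained from the surface code by adding ancillae and applying a constant-depth Clifford circuit.

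Theorem~\ref{thm:nogo} explains why the familiar examples fail. Call a set of checks an \emph{$X$-redundancy} if each of them detects some $X$ error but their product detects none. If a local code in $d$ dimensions has no $X$-redundancy of small diameter, then
\begin{equation}
1-2p_c^{(n)}\ge c\,\bigl[q/\log(1/q)\bigr]^{d}
\end{equation}
for all $n$. Closer to $p=1/2$, the coherent information is lost within $O(\log N)$ rounds, where $N$ is the number of qubits.

The relevant notion of redundancy thus depends on the noise. It is weaker than the one that defines the symmetry group in Ref.~\cite{hauser}, where the product must be the identity. The checks of our codes are independent as operators, but they have an extensive number of local $X$-redundancies.

Section~\ref{sec:setup} fixes the dynamics, and Sec.~\ref{sec:diag} recalls the diagnostics. Section~\ref{sec:model} states the results and gives examples, and Sec.~\ref{sec:disc} discusses what remains open. The longer proofs are in the appendices.

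\section{Setup}\label{sec:setup}

Consider a stabilizer code with $N$ physical qubits, $K$ logical qubits, and checks $g_i$ that generate its stabilizer group. The memory runs for $T$ rounds, each with two steps.
\begin{enumerate}
\item Every qubit suffers an $X$ error with probability $p$ and, independently, a $Z$ error with probability $\delta$.
\item Every check is measured, and its outcome is flipped with probability $q$.
\end{enumerate}
All rates are below $1/2$. Noise dominated by $Y$ or $Z$ is included by relabeling the Pauli operators.

We collect the faults in a binary vector $f$ with independent entries. Two linear functions of $f$ matter. The \emph{record} $s(f)$ consists of all reported outcomes and the true syndrome of the final state. The \emph{class} $\kappa(f)\in\mathbb F_2^{2K}$ lists the commutation of the accumulated error with a basis of logical operators.

Let $H$ be the binary matrix with $H_{ir}=1$ when $g_i$ anticommutes with $X_r$. An $X$-redundancy is a nonempty set of nonzero rows of $H$ that sum to zero. We write $b_t$ and $\epsilon_t$ for the $X$ errors and readout errors in round $t$, and $x_t=b_1+\dots+b_t$. Binary vectors are added modulo 2, and $|x|$ is the Hamming weight. Spatial distances are in the maximum norm.

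\section{Information diagnostics}\label{sec:diag}

\subsection{Coherent information}

The R\'enyi-$n$ coherent information of the memory together with its measurement outcomes is $I_c^{(n)}=K\log2-\Delta^{(n)}$, where~\cite{hauser}
\begin{equation}\label{eq:deficit}
\Delta^{(n)}=\frac1{n-1}\log\frac{\sum_s\Pr(s)^n}{\sum_{\kappa,s}\Pr(\kappa,s)^n}.
\end{equation}
The von Neumann deficit $\Delta^{(1)}$ is the Shannon entropy of $\kappa$ given $s$. Both distributions in Eq.~\eqref{eq:deficit} have nonnegative Fourier coefficients and hence peak at zero, so
\begin{equation}
\Delta^{(\infty)}=-\log\Pr(\kappa=0\mid s=0).
\end{equation}
For codes of linear size $L$ we take $T=L$. The threshold $p_c^{(n)}$ is the supremum of the rates $p$ up to which $\Delta^{(n)}\to0$ as $L\to\infty$.

We use a theorem of Vijay, Colmenarez, and Lee (Ref.~\cite{vijay}, Theorem 1; see also Ref.~\cite{yang}). For any linear functions $s$ and $\kappa$ of independent bits,
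\begin{equation}\label{eq:hier}
\Delta^{(1)}\ge\Delta^{(2)}\ge\dots\ge\Delta^{(\infty)}.
\end{equation}
It therefore suffices to prove that information is retained at $n=1$, or that it is lost at $n=\infty$. Below, ``all $n$'' means all positive integers and $n=\infty$.

\subsection{Fidelity of a decoder}

If a decoder computes $\kappa$ from $s$ with failure probability $\Pf$, Fano's inequality gives
\begin{equation}\label{eq:fano}
\Delta^{(1)}\le h(\Pf)+2K\Pf\log2,
\end{equation}
where $h$ is the binary entropy. For fixed $K$, a decoder with $\Pf\to0$ thus gives $\Delta^{(n)}\to0$ for all $n$.

\section{Statistical mechanics of the maximum threshold}\label{sec:model}

\subsection{A bound for all replica indices}

We first bound all the replica models by one percolation problem. If fault $j$ has probability $p_j$, call it \emph{erased} with probability $\lambda_j=p_j/(1-p_j)$, independently of the others. Let $\omega$ be the erased set, and define
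\begin{equation}
k(\omega)=\dim\{\kappa(f): s(f)=0,\ \operatorname{supp}f\subseteq\omega\}.
\end{equation}

\begin{lemma}\label{lem:erasure}
For all $n$, $\Delta^{(n)}\ge\E[k(\omega)]\log2$.
\end{lemma}

\begin{proof}
Let $C(\omega)$ be the space of fault vectors supported in $\omega$ with $s=0$, and let $C_0(\omega)$ be its subspace with $\kappa=0$. The probability of $f$ is proportional to $\prod_j\lambda_j^{f_j}=\Pr(\operatorname{supp}f\subseteq\omega)$. Hence
\begin{equation}
e^{\Delta^{(\infty)}}=\frac{\E|C(\omega)|}{\E|C_0(\omega)|}
=\frac{\E[2^{k(\omega)}|C_0(\omega)|]}{\E|C_0(\omega)|}.
\end{equation}
Both $k$ and $|C_0|$ increase with $\omega$, so they are positively correlated by Harris's inequality~\cite{harris}. The ratio is therefore at least $\E\,2^{k}\ge2^{\E k}$. Now apply Eq.~\eqref{eq:hier}.
\end{proof}

This is the Fortuin--Kasteleyn expansion~\cite{fk}. Reference~\cite{vijay} uses the same rank function and Harris's inequality, with erasure probabilities $4p_j(1-p_j)$, to separate $\Delta^{(1)}$ from $\Delta^{(2)}$.

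A first consequence is the no-cloning bound~\cite{bds}, here for all $n$.

\begin{proposition}\label{prop:bias}
If $(1-2p)/(1-p)\le\delta/(1-\delta)$, then $I_c^{(n)}\le0$ for every stabilizer code and all $n$.
\end{proposition}

\begin{proof}
Keep only the qubit errors of the first round, which can only lower $k$. Let $G$ be the qubits whose $X$ error is not erased, and $D$ those whose $Z$ error is erased. The erased errors span the Pauli operators with $X$ part outside $G$ and $Z$ part inside $D$. The commutant of this space has the same form with $G$ and $D$ exchanged, so the cleaning lemma~\cite{bt} gives $k(G,D)+k(D,G)=2K$. When $G$ and $D$ have equal densities, $\E k=K$. Shrinking $G$ can only increase $k$.
\end{proof}

\subsection{Codes without local redundancy}

Place the qubits and checks on the sites of a $d$-dimensional box or torus, with at most $\nu$ of each per site. Each check acts within distance 1 of its site. Any geometrically local code takes this form after grouping sites.

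\begin{theorem}\label{thm:nogo}
There are $C,c>0$, depending only on $d$ and $\nu$, with the following property. Let $q>0$ and $\ell=2\lceil Cq^{-1}\log(1/q)\rceil$. Suppose that all sides have length at least $\ell$ and that no $X$-redundancy has diameter at most $4\ell$. If $1-2p\le c\ell^{-d}$, then for all $n$ and $\delta$,
\begin{equation}\label{eq:nogo}
I_c^{(n)}\le2^{1-T}NK\log2 .
\end{equation}
For $d=1$ the conclusion holds without the assumption on redundancies, with a larger $\ell=\ell(q,\nu)$.
\end{theorem}

The proof is in Appendix~\ref{app:nogo}. It has a direct meaning in the dual model. The stabilizer expansion of Ref.~\cite{hauser} follows a logical operator that is multiplied by a set $w_t$ of checks after round $t$. Its $Z$ part $v_t$ then obeys
\begin{equation}\label{eq:transport}
v_t+v_{t+1}=H^{\mathsf T}w_t,
\end{equation}
and at $\delta=0$ the history has weight $\prod_t(1-2p)^{|v_t|}(1-2q)^{|w_t|}$. In the percolation problem, information survives only if some history avoids all erased faults. Near $p=1/2$, this forces $v_t$ to move far in each round. Without local redundancy, $w_t$ has too few ways to get around the erased readouts. For repetition codes, these histories are the spanning paths of Li and Fisher~\cite{lifisher}.

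\subsection{Planar codes with maximum threshold}\label{sec:construction}

\begin{theorem}\label{thm:main}
Fix $q_0<1/2$. There is a family of stabilizer codes on $L\times L$ patches, with $L\to\infty$, that have $K=1$, $N=O(L^2)$, distance at least $L/2$, and independent checks of bounded weight and range, and that satisfy the following. For every $p_0<1/2$ there are $\delta_0,c>0$ such that a decoder achieves
\begin{equation}\label{eq:main}
\Pf\le T\exp(-cL/\log\log L)
\end{equation}
for all $p\le p_0$, $\delta\le\delta_0$, $q\le q_0$, all $T$, and all large $L$. The family does not depend on $p_0$.
\end{theorem}

By Eq.~\eqref{eq:fano}, $I_c^{(n)}\to\log2$ for all $n$ whenever $\log T=o(L/\log\log L)$. We describe the codes here and prove Eq.~\eqref{eq:main} in Appendix~\ref{app:main}.

\emph{Surface code.---}Place \emph{data} qubits on $\{1,\dots,L\}^2$, with $L$ odd. The plaquette $(i,j)$ consists of the sites of $\{i,i+1\}\times\{j,j+1\}$ that lie in the patch. It is an $X$ check if $i+j$ is even and $1\le i<L$. It is a $Z$ check if $i+j$ is odd and $1\le j<L$. The products of $Z$ on a row and of $X$ on a column are the logical operators.

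\emph{Linked blocks.---}Choose an integer $m$ with
\begin{equation}\label{eq:m}
[4q_0(1-q_0)]^{m/2}\le1/25.
\end{equation}
For example, $m=2$ suffices for $q_0=1\%$. To \emph{link} an $\ell\times\ell$ block of data qubits, add $m+1$ \emph{link} qubits in the state $|+\rangle$ on every nearest-neighbor edge $rr'$ inside it. Then apply a controlled-$Z$ gate between each link $e$ and both of its ends, as for a cluster state~\cite{rbh}. The check $X_e$ becomes
\begin{equation}\label{eq:link}
Z_rX_eZ_{r'}.
\end{equation}
An operator on the data acquires a factor $Z_e$ whenever it acts by $X$ or $Y$ on exactly one end of $e$.

The checks~\eqref{eq:link} form a two-dimensional repetition code for $X$ errors on the data, and their products around cycles are $X$-redundancies. In a large block they let us follow these errors at rates close to $1/2$. The $X$ errors on the links need not be followed, because they commute with every operator on the data alone. The cost falls on the $X$ plaquettes, which must be multiplied over whole blocks to cancel their factors $Z_e$. This weakens the signal for $Z$ errors. Larger blocks therefore tolerate a larger $p$ but require a smaller $\delta$.

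\emph{Strips.---}To serve every $p_0$ with one code, we combine many block sizes. Let $\ell_a=3^{3^a}$. Take a large power $S$ of 3, let $A$ be the largest odd integer with $\ell_{2A}\le S$, and set $L=AS$. Then $A$ is of order $\log\log L$. Cut the patch into horizontal strips of width $S$, numbered $1,3,\dots,2A-1$, and into vertical strips of width $S$, numbered $2,4,\dots,2A$.

Consider the square where two strips cross, and let $a$ be the smaller of their numbers. Divide the square into blocks of side $\ell_a$.
\begin{itemize}
\item If $a$ is odd, link these blocks. We call the square type $X$.
\item If $a$ is even, apply a Hadamard gate to each data qubit of the square, and then link the blocks. We call the square type $Z$.
\end{itemize}
For $A=3$ the types and scales are
\begin{equation}
\begin{array}{c|ccc}
 &2&4&6\\\hline
1&X,\ell_1&X,\ell_1&X,\ell_1\\
3&Z,\ell_2&X,\ell_3&X,\ell_3\\
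5&Z,\ell_2&Z,\ell_4&X,\ell_5
\end{array}
\end{equation}
Hadamard deformations are a standard tool of bias tailoring~\cite{xzzx,dua}. Here they ensure that a horizontal strip $a$ needs to follow the frequent errors only in blocks of side $\ell_a$. Elsewhere it needs to follow only the rare errors, in much smaller blocks. The same holds for vertical strips. The decoder chooses two strips suited to $p_0$ and ignores the rest of the patch.

The checks are independent, since they are unitary images of independent checks. They have weight at most $4+8(m+1)$. Undoing the circuit turns a single-qubit operator into one that acts on at most two data qubits, so the distance is at least $L/2$.

\subsection{Examples}\label{sec:examples}

\emph{Codes that lose the maximum threshold.---}For a translation-invariant code with one check per qubit, $H$ is a square matrix of Laurent polynomials. A nonzero determinant excludes finite redundancies, so Theorem~\ref{thm:nogo} applies on large tori. Up to monomials, the determinant is $1+xy^{\pm1}$ for the XZZX code under $X$ or $Z$ noise, and $(1+x)(1+y)$ under $Y$ noise. For the toric code under $Y$ noise it is $x+x^{-1}+y+y^{-1}$. Together with the case $d=1$, this proves the conclusions of Ref.~\cite{hauser} that these codes and the one-dimensional repetition code have thresholds below $1/2$.

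\emph{Two-dimensional repetition code.---}The repetition-code appendix of Ref.~\cite{hauser} (arXiv version of July 2024) states that readout noise also lowers the threshold of this code. At small $q$ it does not.

\begin{proposition}\label{prop:rep}
Consider the repetition code on the $L\times L$ square lattice, with $L$ odd, open or periodic boundaries, and $\delta=0$. If $q\le4\times10^{-4}$, then $p_c^{(n)}=1/2$ for all $n$. For $n=2$ and $n=\infty$, we have $p_c^{(n)}=1/2$ when $q<q_*^{(n)}$ and $p_c^{(n)}<1/2$ when $q>q_*^{(n)}$, where
\begin{align}
q_*^{(2)}&=\tfrac12\Bigl(1-\sqrt{\sqrt2-1}\Bigr)\approx0.178,\nonumber\\
q_*^{(\infty)}&=1-1/\sqrt2\approx0.293 .
\end{align}
\end{proposition}

The proof is in Appendix~\ref{app:rep}. In the dual gauge theory, $p\to1/2$ freezes the spatial plaquettes. What remains is a stack of two-dimensional Ising models, which are disordered at small $q$.

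\emph{All three Pauli noises.---}With perfect syndromes, the XZZX code has a maximum threshold for pure $X$, $Y$, and $Z$ noise. A variant of our construction keeps all three under readout errors.

\begin{proposition}\label{prop:three}
For every $q_0<1/2$ there is a family of planar codes with $K=1$, bounded-weight local checks, and distance at least $L/2$ that has the following property. Under pure $X$, pure $Y$, or pure $Z$ noise at any rate $p<1/2$, and for $q\le q_0$, a decoder achieves $\Pf\le Te^{-cL}$ for some $c>0$ and all large $L$.
\end{proposition}

\begin{proof}
Start from the surface code. Next to each data qubit $r$, add an ancilla $\tilde r$ with check $Z_{\tilde r}$. The operators
\begin{equation}
V_r^X=Z_rX_{\tilde r},\quad V_r^Y=X_rY_{\tilde r},\quad V_r^Z=Y_rZ_{\tilde r}
\end{equation}
commute with one another. For each edge $rr'$ and each Pauli type $P$, add $m$ links $e$ with check $P_e$. Apply $V_r^PV_{r'}^P$ controlled on the eigenvalue of a Pauli operator of $e$ other than $P_e$. These local Clifford gates commute, and they turn the link checks into $P_eV^P_rV^P_{r'}$. The distance bound follows as before.

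The products of $X$ and of $Z$ over all data qubits commute with every gate. As $L$ is odd, they form a basis of logical operators. The class of a pure $P$ error is therefore fixed by the parity of its weight on the data. Under $P$ noise, the check $P_eV^P_rV^P_{r'}$ is flipped only by errors on $r$ and $r'$. The decoder of Appendix~\ref{app:block}, with $\ell=L$, then recovers the error on the data.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that readout errors need not lower the maximum threshold of a planar quantum code. Two dimensions suffice, one does not, and local redundancy with respect to the noise is necessary. Since our codes are related to the surface code by constant-depth circuits, this property is not an invariant of the topological phase.

The construction is an existence result. Its block sizes grow very fast, the admissible $\delta_0$ is very small near $p_0=1/2$, and we have not optimized any constant. We also work in the noise model of Ref.~\cite{hauser}, where the readout error rate does not depend on the weight of a check.

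Several questions remain. First, the codes of Theorem~\ref{thm:main} are not translation invariant, and we do not know whether a translation-invariant code can have the same stability at finite bias. Second, we have not found a condition on redundancies that is both necessary and sufficient. Third, we have not located the critical readout rate of the repetition code at $n=1$. Proposition~\ref{prop:rep} suggests that it is the Nishimori point of the two-dimensional random-bond Ising model.

\appendix

\section{Loss of information without local redundancy}\label{app:nogo}

We prove Theorem~\ref{thm:nogo}. By Lemma~\ref{lem:erasure}, it suffices to show that $\Pr(k<K)\le2^{1-T}N$. Since $k$ increases with $\omega$, we may drop the $Z$ errors. We also drop the zero rows of $H$. An $X$ error is unerased with probability at most $2(1-2p)$, and a readout is erased with probability at least $q$.

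\subsection{Surviving histories}

The stabilizer group has rank $N-K$, and its $Z$ parts span the row space of $H$. The pure $X$ stabilizers thus form a subspace of dimension $N-K-\operatorname{rank}H$, which has codimension $K$ in $\ker H$.

Faults have zero record when $\epsilon_t=Hx_t$ for all $t$ and $Hx_T=0$. If $k<K$, the vectors $x_T$ produced by erased faults with zero record do not fill $\ker H$. Hence there are $e\in\ker H$ and $\phi$ such that $\phi\cdot e=1$, while $\phi\cdot x_T=0$ for all those faults. A linear form that vanishes on the solutions of a linear system is a combination of its equations. So there are $w_t$ and $w'$ for which
\begin{equation}
\phi\cdot x_T+\sum_tw_t\cdot(\epsilon_t+Hx_t)+w'\cdot Hx_T
\end{equation}
involves only unerased faults. The coefficient of $\epsilon_t$ is $w_t$, and that of $b_t$ is $v_t=\phi+H^{\mathsf T}(w'+\sum_{\tau\ge t}w_\tau)$. Thus $v_t$ and $w_t$ vanish on erased faults, satisfy Eq.~\eqref{eq:transport} for $1\le t<T$, and have $v_t\cdot e=1$.

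Join two nonzero entries of this history if they occur in the same scalar equation of~\eqref{eq:transport}. Each connected component solves the equations by itself. Because $He=0$, each has a value of $v_t\cdot e$ that is independent of $t$. Some component has value 1, so it contains entries of both $v_1$ and $v_T$. We call it a \emph{spanning} component.

\subsection{Readout erasures in a block}

Divide space into blocks with sides between $\ell$ and $2\ell$. Let $B^+$ be the set of sites within distance $\ell$ of a block $B$. Let $U$ be the space of vectors $w$ for which $H^{\mathsf T}w$ vanishes on the qubits in $B^+$.

\begin{lemma}\label{lem:shell}
Erase the readouts of one round. Except with probability $\nu(4\ell)^d(1-q)^{\ell/2}$, every $w\in U$ that vanishes on the erased checks in $B^+$ vanishes on all checks in $B$.
\end{lemma}

\begin{proof}
For $0\le j\le\ell/2$, let $R_j$ be the set of checks within distance $2j$ of $B$. For $j\ge1$, let $S_j=R_j\setminus R_{j-1}$.

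Suppose that $w\in U$ vanishes on $S_j$. A qubit acted on by a check in $R_{j-1}$ lies in $B^+$, and all its checks lie in $R_j$. The restriction of $w$ to $R_{j-1}$ is therefore annihilated by $H^{\mathsf T}$. It has diameter at most $4\ell$, so it is zero by hypothesis. Hence the values of any $w\in U$ on $S_j$ determine its values on $R_j$.

Reveal the erasures from the outside inward. Consider the vectors in $U$ that vanish on the erased checks of all $S_i$ with $i>j$, and let $D_j$ be the dimension of their restriction to $R_j$. By the previous paragraph, some $D_j$ coordinates in $S_j$ are linearly independent on this space. Each is erased with probability at least $q$, and each such erasure lowers the dimension by one. Restricting to $R_{j-1}$ cannot raise it, so $\E D_{j-1}\le(1-q)\E D_j$. Finally, $D_{\ell/2}\le\nu(4\ell)^d$ and $\Pr(D_0\ge1)\le\E D_0$.
\end{proof}

\subsection{Percolation estimate}

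For $1\le t<T$, call the cell $(B,t)$ \emph{good} if all $X$ errors in $B^+$ in rounds $t$ and $t+1$ are erased, and the conclusion of Lemma~\ref{lem:shell} holds in round $t$. A cell is bad with probability at most
\begin{equation}\label{eq:eta}
\eta=\nu(4\ell)^d\bigl[4(1-2p)+(1-q)^{\ell/2}\bigr].
\end{equation}
In a good cell, $v_t$ and $v_{t+1}$ vanish on $B^+$. Then $w_t\in U$, and so $w_t$ vanishes on $B$.

Assign the entries of $v_T$ to time $T-1$. All entries of a spanning component then lie in bad cells. Joined entries lie in equal or adjacent cells, where adjacency includes diagonals. There is thus a self-avoiding path of $T-1$ bad cells that starts at time 1 in a block containing a qubit.

There are at most $N3^{(d+1)(T-1)}$ such paths. Each cell shares erasure variables with at most $3\cdot5^d$ cells, so every path contains at least $(T-1)/(3\cdot5^d)$ independent cells. Therefore
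\begin{equation}
\Pr(k<K)\le N\bigl[3^{d+1}\eta^{1/(3\cdot5^d)}\bigr]^{T-1}.
\end{equation}
For large $C$ and small $c$, Eq.~\eqref{eq:eta} makes the bracket at most $1/2$. This proves Eq.~\eqref{eq:nogo}.

For $d=1$, replace the conclusion of Lemma~\ref{lem:shell} by a different event. On each side of $B$, either the chain ends within $B^+$, or $B^+$ contains two consecutive sites whose readouts are all erased. This fails with probability at most $2(1-q^{2\nu})^{\ell/2}$, which is small for large $\ell$. In a good cell, an entry of $w_t$ in $B$ cannot be connected across these sites, and it meets no entry of $v_t$ or $v_{t+1}$ between them. It is therefore not in a spanning component, and the same path count applies. \qed

\section{Following the errors in one block}\label{app:block}

Consider an $\ell\times\ell$ grid, with $\ell\ge3$ odd and $m$ parallel links on each edge. Write $(\partial x)_e=x_r+x_{r'}$ for a link $e$ on the edge $rr'$. The cycle space has a basis of cycles of length at most 4, given by the plaquettes and by pairs of parallel links. Let $\curl y$ list the parities of a link vector $y$ on these cycles.

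\begin{lemma}\label{lem:block}
Assume Eq.~\eqref{eq:m}, and let $\epsilon$ flip each link independently with probability at most $q_0$. There is a function $\xi=\xi(\epsilon)$, with $\xi(0)=0$, such that $x+\xi$ can be computed from $\partial x+\epsilon$ up to a global flip, and
\begin{equation}
\Pr(\xi_r=1)\le\tfrac1{10},\qquad\Pr(|\xi|>\ell^2/5)\le e^{-\ell/50}.
\end{equation}
\end{lemma}

\begin{proof}
We use a Peierls argument as in Ref.~\cite{dennis}. The observation determines $\curl\epsilon$. Choose $\hat\epsilon$ of minimum weight with this curl, by a fixed rule. Then $\epsilon+\hat\epsilon$ is a cut, and we split it by a fixed rule into edge-disjoint minimal cuts $\gamma$, called contours. A contour is a self-avoiding dual path that is closed or has both ends on the boundary. Let $A(\gamma)$ be its interior in the first case and its smaller side in the second. Let $\xi$ be the sum of the indicators of these sets. Then $\partial\xi=\epsilon+\hat\epsilon$, so adding $\hat\epsilon$ to the observation gives $\partial(x+\xi)$.

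By minimality of $\hat\epsilon$, at least half of the links of each contour used are flipped by $\epsilon$. Call such a contour \emph{bad}. A contour crossing $h$ edges has $mh$ links, so it is bad with probability at most $25^{-h}$, by the Chernoff bound and Eq.~\eqref{eq:m}. These events are independent for disjoint contours.

We next show that a contour with $h$ edges satisfies
\begin{equation}\label{eq:area}
|A(\gamma)|\le h\ell/2,
\end{equation}
and that at most $5h3^{h-1}$ such contours have $r\in A(\gamma)$.

A closed contour meets each row of its interior at least twice, which gives Eq.~\eqref{eq:area}. If it encloses $r$, it crosses the row of $r$ at one of the $h$ edges to the right of $r$. There are at most $h3^{h-1}$ such contours.

For an open contour with $h\ge\ell$, Eq.~\eqref{eq:area} is immediate, and the whole grid is within distance $h$ of $r$. If $h<\ell$, some row and some column are uncut, and they lie on the same side. Every row and column that meets the other side is then cut. That side is connected and spans at most $h$ rows and columns in total, so it has at most $h^2/4$ sites and equals $A(\gamma)$. This gives Eq.~\eqref{eq:area} again, and $\gamma$ lies within distance $h$ of $r$. In either case both end edges of $\gamma$ are among at most $8h$ boundary edges. There are at most $4h3^{h-1}$ such contours.

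Put $z=e^{1/10}/25$. For every $r$,
\begin{equation}\label{eq:peierls}
\sum_{\gamma:\,r\in A(\gamma)}z^{h(\gamma)}\le\sum_{h\ge2}5h3^{h-1}z^h<\tfrac1{10},
\end{equation}
which proves the first bound.

For the second, let $\theta=1/(5\ell)$ and $u_\gamma=e^{\theta|A(\gamma)|}-1$. By Eq.~\eqref{eq:area}, $u_\gamma\le\theta|A(\gamma)|e^{h(\gamma)/10}$. We have $e^{\theta|\xi|}\le\prod(1+u_\gamma)$, with the product over the contours used. Expanding it and summing over all disjoint families of bad contours gives
\begin{equation}
\E e^{\theta|\xi|}\le\exp\Bigl(\sum_\gamma u_\gamma25^{-h(\gamma)}\Bigr)\le e^{\theta\ell^2/10},
\end{equation}
where the last step sums Eq.~\eqref{eq:peierls} over $r$. Markov's inequality completes the proof.
\end{proof}

\emph{The block decoder.---}In round $t$ we observe $\partial x_t+\epsilon_t$. Lemma~\ref{lem:block} gives two candidates for $x_t+\xi_t$, where $\xi_t=\xi(\epsilon_t)$. Starting from $\hat x_0=\xi_0=0$, let $\hat x_t$ be the candidate closer to $\hat x_{t-1}$. This vote is similar to the alignment of blocks in Ref.~\cite{abbe}. It introduces no global flip provided that
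\begin{equation}\label{eq:vote}
|b_t+\xi_t+\xi_{t-1}|<\ell^2/2 .
\end{equation}
The errors $b_t$ are independent of $\xi_t$ and $\xi_{t-1}$. If both of the latter have weight at most $\ell^2/5$, the sum of the signs $(-1)^{b_t+\xi_t+\xi_{t-1}}$ over the sites has conditional mean at least $(1-2p)\ell^2/5$. By Hoeffding's inequality, Eq.~\eqref{eq:vote} fails with probability at most
\begin{equation}\label{eq:votefail}
\eta_\ell=2e^{-\ell/50}+e^{-(1-2p)^2\ell^2/50}.
\end{equation}
The true final syndrome acts as one more round without errors. The decoder therefore finds $x_T$ exactly, except with probability $(T+1)\eta_\ell$.

\section{Decoding transition in the linked surface code}\label{app:main}

We prove Eq.~\eqref{eq:main}. Fix a horizontal strip $a\ge3$, and put $\ell=\ell_a$ and $\ell'=\ell_{a-1}=\ell^{1/3}$. We will choose $a$ large in terms of $p_0$ and $q_0$, and assume $\delta\le e^{-\ell}$.

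We name operators on the data as in the original surface code, before the Hadamard gates. In this appendix, $x_t$ is the accumulated $X$ error on the data of the strip in that basis. Divide the strip into $\ell\times\ell$ \emph{tiles}. A tile in a square of type $X$ is a single block, and we call it \emph{active}. A tile in a square of type $Z$ is \emph{passive}. There $x_t$ changes only through physical $Z$ errors, and the block side divides $\ell'$.

\subsection{Coarse checks}

Divide the strip also into horizontal \emph{bands} of height $\ell'$. Let $\bar Z$ be the product of $Z$ over one band. It contains an odd number of rows, so it is a logical operator of the surface code. It commutes with the controlled-$Z$ gates, because it acts as a physical $Z$ in active tiles and on whole blocks in passive tiles. It is thus a logical operator of our code. Our task is to find $\bar Z\cdot x_T$.

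For integers $I,J$ with $I+J$ odd, let $Q$ be the set of sites in the $2\ell'\times2\ell'$ square centered on the plaquette $(I\ell',J\ell')$. We keep the sets $Q$ that lie within the strip, including those clipped by the left or right boundary of the patch. Since $\ell'$ is odd, $Q$ is the disjoint union of the $Z$ plaquettes
\begin{equation}
(I\ell'+2i,\ J\ell'+2j),\qquad|2i|,|2j|<\ell' .
\end{equation}
In passive tiles $Q$ consists of whole blocks, so all link factors cancel in the product of these checks. That product therefore measures $Q\cdot x_t$, using at most $\ell'^2$ readouts. We call $Q$ a \emph{coarse check}.

The coarse checks with a given $J$ partition two neighboring bands. A vector orthogonal to all coarse checks thus has the same parity on every band. If that parity is odd, the vector meets at least $S/\ell$ tiles.

\subsection{Local processing}

Group the rounds into \emph{epochs} of length $W=\lceil\exp(\ell^{3/4})\rceil$. Using the true final syndrome, append error-free rounds to complete the last epoch and to form one further epoch. The estimates below also hold for these rounds.

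In an active tile, the link checks report $y_t=\partial x_t+\zeta_t+\epsilon_t$, where $\zeta_t$ is the accumulated $Z$ error on the links. Fix a linear right inverse $\rho$ of $\curl$. Then $\zeta_t+\rho(\curl\zeta_t)=\partial\psi_t$, where $\psi_t$ is a fixed function of $\zeta_t$. In each epoch, let $\hat c$ be the entrywise majority of $\curl y_t$, and set $y'_t=y_t+\rho(\hat c)$. Whenever $\hat c=\curl\zeta_t$,
\begin{equation}\label{eq:yprime}
y'_t=\partial(x_t+\psi_t)+\epsilon_t .
\end{equation}
Run the block decoder on $y'_t$, using $m$ of the $m+1$ links on each edge, and call its output $\hat x_t$. The remaining link on each edge is the \emph{spare}. Define the \emph{residual}
\begin{equation}
e_t=\begin{cases}x_t+\hat x_t+\xi_t&\text{in active tiles},\\x_t&\text{in passive tiles}.\end{cases}
\end{equation}
When Eq.~\eqref{eq:yprime} holds, $e_t$ equals $\psi_t$ up to a global flip of the tile, so $y'_t=\partial(x_t+e_t)+\epsilon_t$.

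We now estimate $Q\cdot e_t$. The intersection of $Q$ with an active tile is a rectangle. Cover it by disjoint dominoes, leaving at most one site. Add together the plaquette readouts of $Q$, the values of $y'_t$ on the spare links of all these dominoes, and the values of $\hat x_t$ on the leftover sites. If Eq.~\eqref{eq:yprime} holds in the active tiles that meet $Q$, the result is
\begin{equation}\label{eq:estimate}
Q\cdot e_t+n_t(Q).
\end{equation}
Here $n_t(Q)$ is the sum of at most $3\ell'^2$ readout errors of plaquettes and spares, and of at most four entries of $\xi_t$. Those readout errors are independent of $\xi_t$, so Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:bias}
\E(-1)^{n_t(Q)}\ge\tfrac15(1-2q_0)^{3\ell'^2}.
\end{equation}
The variables $n_t(Q)$ are independent in different rounds. Let $\sigma_j(Q)$ be the majority of our estimates over epoch $j$.

For a tile $B$ and an epoch $j$, call the cell $(B,j)$ \emph{clean} if the following hold.
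\begin{enumerate}
\item No physical $Z$ error occurs in $B$ during the epoch.
\item For each $Q$ that meets $B$, $n_t(Q)=0$ in more than half of the rounds.
\item If $B$ is active, each entry of $\curl\epsilon_t$ is zero in more than half of the rounds.
\item If $B$ is active, Eq.~\eqref{eq:vote} holds in every round.
\end{enumerate}
By Hoeffding's inequality and Eqs.~\eqref{eq:votefail} and~\eqref{eq:bias}, a cell fails to be clean with probability at most
\begin{align}
C\ell^2\Bigl[We^{-\ell}&+e^{-W(1-2q_0)^{6\ell'^2}/50}\nonumber\\
&+e^{-W(1-2q_0)^8/2}\Bigr]+W\eta_\ell ,
\end{align}
where $C$ depends only on $m$. Since $\ell'^2\ll\log W\ll\ell$, this tends to zero as $a\to\infty$, uniformly for $p\le p_0$.

Let $\calF$ be the set of cells $(B,j)$ for which $(B,j)$ or $(B,j-1)$ is not clean. Cells at $j=0$ count as clean. Membership in $\calF$ depends only on the faults in $B$ and its neighbors during three consecutive epochs. Hence every set $\calC$ of cells satisfies
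\begin{equation}\label{eq:local}
\Pr(\calC\subseteq\calF)\le\eta^{|\calC|},
\end{equation}
with $\eta\to0$ as $a\to\infty$.

If $(B,j)\notin\calF$, then $e_t$ is constant on $B$ from the end of epoch $j-1$ through epoch $j$. In a passive tile this follows from condition 1. In an active tile, conditions 1 and 3 make $\psi_t$ constant and give Eq.~\eqref{eq:yprime} in both epochs, and condition 4 excludes a global flip.

Let $E_j$ be the residual at the end of epoch $j$, with $E_0=0$, and let $\mu_j(Q)=\sigma_j(Q)+Q\cdot E_j$. We have shown that $\calF$ \emph{covers} this history, in the following sense.
\begin{itemize}
\item $E_j+E_{j-1}$ vanishes on $B$ unless $(B,j)\in\calF$.
\item $\mu_j(Q)=0$ unless $Q$ meets some $B$ with $(B,j)\in\calF$.
\end{itemize}
In the last epoch all readouts are exact, $\xi_t=0$, and $\hat x_t$ is constant. There $\mu_j=0$ always, and the final residual differs from $x_T$ by a known vector.

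\subsection{Decoding the residual}

The last step is the cluster argument of Refs.~\cite{kp,gottesman}. Among all histories $E'_j$ with $E'_0=0$ and with $\mu'_j=0$ in the last epoch, choose one that has a cover $\calF'$ of the smallest size. Use its final value to estimate $\bar Z\cdot x_T$.

Two cells are adjacent if their tiles are equal or touch and their epochs differ by at most one. Each cell has at most 26 neighbors. The differences $D_j=E_j+E_{j-1}+E'_j+E'_{j-1}$ and $u_j=\mu_j+\mu'_j$ satisfy
\begin{equation}
Q\cdot D_j=u_j(Q)+u_{j-1}(Q).
\end{equation}
The nonzero terms in one such equation are covered by mutually adjacent cells of $\calF\cup\calF'$. The equations therefore hold separately on each connected component $\calC$ of $\calF\cup\calF'$. Summing over $j$ shows that the total difference in each component is orthogonal to all coarse checks.

If decoding fails, some component has a total difference with odd overlap with $\bar Z$. This component has $|\calC|\ge S/\ell$. Replacing the chosen history by the true one on $\calC$ gives another admissible history, covered by $(\calF'\setminus\calC)\cup(\calF\cap\calC)$. By minimality, at least half of $\calC$ lies in $\calF$.

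At most $(26e)^h$ connected sets of $h$ cells contain a given cell, where $e$ is Euler's number. Choose $a$ so large that $52e\sqrt\eta\le1/2$. By Eq.~\eqref{eq:local}, the failure probability is at most
\begin{equation}
3L^2T\sum_{h\ge S/\ell}(26e)^h2^h\eta^{h/2}\le6L^2T\,2^{-S/\ell}.
\end{equation}

Now exchange rows with columns, and $X$ with $Z$ in the surface-code basis. The same proof applies to the vertical strip $a+1$, whose active tiles are those of type $Z$. It gives the commutation of the accumulated error with a logical operator $\bar X$. The two bits determine $\kappa$. Take $\delta_0=e^{-\ell_{a+1}}$, and take $L$ large enough that both strips exist. Since $a$ is fixed and $S$ is of order $L/\log\log L$, Eq.~\eqref{eq:main} follows. \qed

\section{Decoding transition in the repetition code}\label{app:rep}

We prove Proposition~\ref{prop:rep}. Its first statement follows from Appendix~\ref{app:block} with $m=1$ and $\ell=L$. On the torus, we ignore the checks that wrap around.

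For $n=2$, the sums in Eq.~\eqref{eq:deficit} are the probabilities that two independent fault vectors have equal labels. Adding the two vectors gives
\begin{equation}\label{eq:two}
\Delta^{(2)}(p,q)=\Delta^{(\infty)}\bigl(2p(1-p),2q(1-q)\bigr).
\end{equation}
It remains to treat $n=\infty$.

Given $s=0$, the history $x_t$ has weight
\begin{equation}
\prod_t\lambda_p^{|x_t+x_{t-1}|}\lambda_q^{|\partial x_t|},\qquad\lambda_p=\frac{p}{1-p},
\end{equation}
and likewise for $\lambda_q$. This is a layered Ising ferromagnet. Layer 0 is fixed, and layer $T$ acts as a single spin. In the random-cluster representation~\cite{fk,grimmett}, let $\pi$ be the probability that these two layers are connected. Then $e^{-\Delta^{(\infty)}}=(1+\pi)/2$.

An isolated layer is critical at $\lambda_q=\sqrt2-1$, that is, at $q=q_*^{(\infty)}$. We use the following form of sharpness~\cite{drt}. In the subcritical planar random-cluster model, the probability that the center of a box is connected to its boundary decays exponentially in the radius, even with wired boundary conditions.

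\emph{The case $q>q_*^{(\infty)}$.---}An isolated layer has a susceptibility bounded by some $\chi$, uniformly in $L$. Fix both end layers to $+1$, and let $M_t$ be the largest magnetization in layer $t$. Each interlayer coupling has hyperbolic tangent $1-2p$. The Simon--Lieb inequality~\cite{lieb}, applied to one layer with its attached interlayer bonds, gives
\begin{equation}
M_t\le(1-2p)\chi\,(M_{t-1}+M_{t+1})
\end{equation}
for $2\le t\le T-2$. If $2(1-2p)\chi<1$, then $M_{\lfloor T/2\rfloor}$ is exponentially small in $T$. A connection between the end layers passes through the middle layer, so $\pi\le L^2M_{\lfloor T/2\rfloor}\to0$. Hence $p_c^{(\infty)}<1/2$.

\emph{The case $q<q_*^{(\infty)}$.---}The random-cluster measure dominates independent layers with free boundaries, joined by independent bonds of probability $1-2p$. In each layer, divide a central box of side about $L/2$ into horizontal and into vertical strips of width $\lfloor L^{2/3}\rfloor$. The dual model is subcritical. So every strip is crossed lengthwise, except with probability $e^{-cL^{2/3}}$ for large $L$. These crossings form one cluster in each layer.

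The horizontal crossings of one layer and the vertical crossings of the next share at least $cL^{2/3}$ positions. The two clusters are thus joined, except with probability $(2p)^{cL^{2/3}}$, and the same holds at the end layers. For every $p<1/2$ we get $1-\pi\le Te^{-c'L^{2/3}}\to0$. Hence $p_c^{(\infty)}=1/2$.

Solving $2q(1-q)=q_*^{(\infty)}$ in Eq.~\eqref{eq:two} gives $q_*^{(2)}$. \qed

\end{document}
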